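\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\V{\mathbb V}
\def\U{\mathcal U}\def\D{\mathcal D}\def\A{\mathcal A}\def\K{\mathcal K}\def\P{\mathcal P}
\def\Hol{\operatorname{Hol}}\def\Iso{\operatorname{Iso}}\def\id{\mathrm{id}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}\def\tp{\mathrm{top}}
\newtheorem{theo}{Theorem}
\newtheorem*{kam}{KAM theorem}
\newtheorem{coro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\title{Quasianalyticity and jet rigidity of Mather's $\beta$-function\\ for analytic standard maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

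\begin{document}
\maketitle

\begin{abstract}
For analytic standard maps in the KAM regime, we prove that the infinite jet of Mather's
$\beta$-function at one Diophantine rotation number determines this function on the whole
Diophantine set. It follows that a continuous deformation preserving this jet is a translation
if it consists of even potentials, or of trigonometric polynomials. No genericity is assumed.
We also remove the algebraicity and symmetry assumptions from Helfter's jet rigidity theorem.
For the infinite jet, we replace its local statement in finite dimension by a global statement
along a dense space of perturbations.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and results}

Since Kac asked whether one can hear the shape of a drum, much work has gone into recovering
a dynamical system from the lengths or actions of its orbits. For convex billiards, De Simoi,
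Kaloshin and Wei~\cite{DKW} excluded isospectral deformations among axially symmetric domains
close to a disc. We study the analogous problem for the generalized standard map
\[
F_V(\theta,I)=\bigl(\theta+I+V'(\theta),\,I+V'(\theta)\bigr)
\]
with potential $V:\T=\R/\Z\to\R$. Mather's function $\beta_V(\omega)$ is the least average of
$\frac12(\theta_{k+1}-\theta_k)^2+V(\theta_k)$ over configurations of rotation number $\omega$.
Translating or reflecting $V$ does not change it, and one would like to know whether there is
any other ambiguity.

Fierobe and Tsodikovich~\cite{FT} obtained a rigidity result near the integrable Suris potentials.
The closest work to ours is that of Helfter~\cite[Theorem~3]{Hel}. He proves that, in the KAM
domain, the $(d-1)$-jet of $\beta$ at a Diophantine number $\omega_0$ gives local coordinates at
$V$ on an affine space $V+\V$. His theorem has four restrictions:
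\begin{enumerate}
\item $\omega_0$ is algebraic;
\item $\V$ is \emph{Fourier-separated}, a symmetry condition that holds for even potentials;
\item $\V$ has finite dimension $d$;
\item $V$ avoids a proper analytic subset.
\end{enumerate}
We remove the first two. Using the infinite jet, we also remove the third for sufficiently regular
perturbations. For deformations within even potentials, or within trigonometric polynomials, we
need no exceptional set at all.

The results on infinite jets rest on a quasianalyticity property. Carminati, Marmi, Sauzin and
Sorrentino~\cite{CMS,CMSS} showed that $\beta$ is determined on a Diophantine set by its values
on a subset of positive measure. Fierobe, Kaloshin and Trujillo~\cite{FKT} did the same for
billiards, and asked whether the jet at a single rotation number suffices. For circle maps the
question goes back to Herman~\cite{Her}, and the known evidence was mostly negative. The solution
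of the cohomological equation does not lie in the classical quasianalytic Carleman classes~\cite{MS}.
There are also nonzero sums of polar parts, with rational poles, that are flat at a Diophantine
point~\cite{GvS}. A positive result was known for simple poles lying on one side of a point of
constant type~\cite[\S4.4]{MS}. We show that the answer is positive for standard maps. What we use,
and what the examples of~\cite{GvS} do not impose, is that the contribution of a pole $p/n$ is
exponentially small in its denominator~$n$.

\paragraph{Space of zero-mean analytic potentials}
Fix $\rho>0$ and let $\T_\rho=\{\theta\in\C/\Z:|\im\theta|<\rho\}$. We write $\Hol_\rho$ for the
Fr\'echet space of holomorphic functions on $\T_\rho$ with mean $\langle V\rangle=0$. Its seminorms are
$|V|_\sigma=\sup_{\T_\sigma}|V|$ for $\sigma<\rho$, and $\Hol_\rho^\R$ is the subspace of functions
that are real on $\T$. Write $V=\sum\widehat V_ke_k$ with $e_k(\theta)=e^{2\pi ik\theta}$. Let $\P_n$ be
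the space of complex zero-mean trigonometric polynomials of degree at most $n$, and let
$\mathcal T_n$ be the Fourier truncation onto $\P_n$.

A Borel set is \emph{shy} if some compactly supported probability measure vanishes on all its
translates. A subset of an open set is \emph{prevalent} in it if its relative complement lies in a
shy set. Shy sets have empty interior~\cite{HSY}. A \emph{proper real analytic subset} is the zero set
of a nonzero real analytic function on a connected open set. In a separable Fr\'echet space such a
set is shy~\cite[Theorem~4.12]{Hel}.

\subsection{Diophantine sets and the KAM theorem}

For $\tau>0$ and $0<\gamma<1/(2\zeta(1+\tau))$, set
\[
\D_{\gamma,\tau}=\{\omega\in\R:|\omega-p/n|\ge\gamma n^{-2-\tau}\text{ for all }p\in\Z,\ n\ge1\},
\qquad
\A_{\gamma,\tau}=\{\omega\in\C:|\im\omega|\ge d(\re\omega,\D_{\gamma,\tau})\}.
\]
Let $\K_{\gamma,\tau}$ be the image of $\A_{\gamma,\tau}$ under $\omega\mapsto q=e^{2\pi i\omega}$,
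together with $0$ and $\infty$. It contains the disc $|q|\le e^{-\pi}$. We fix $\gamma,\tau$ and
drop these indices. The space $\Hol^\infty(\K)$ consists of the functions that are holomorphic
inside $\K$ and $C^\infty$ on $\K$ in the complex Whitney sense. Its seminorms are the suprema
of the derivatives.

We use the following result of~\cite{Hel}, which extends~\cite{CMS,CMSS}. See Theorems~2 and~6
and Lemma~4.1 there. Property (K3) is established in \S3.8 of that paper, and (K4) is read off
the explicit formula for the radius in \S3.5.

\begin{kam}
There are $0<\rho_\infty<\rho^\sharp<\rho$ and $\varepsilon_{\gamma,\tau}>0$ such that the ball
$\U=\{V\in\Hol_\rho:|V|_{\rho^\sharp}<\varepsilon_{\gamma,\tau}\}$ carries holomorphic maps
$U:\U\to\Hol^\infty(\K,\Hol_{\rho_\infty})$ and $\Phi:\U\to\Hol^\infty(\K)$, vanishing at $V=0$,
with the following properties.
\begin{itemize}
\item[(K1)] $u=U(V)(q)$ solves $\Delta u=V'(\id+u)$, where $\Delta e_k=(q^k-2+q^{-k})e_k$.
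\item[(K2)] $D\Phi(V)[h]=\langle h(\id+u)\rangle$. For real $V$ and $\omega\in\D$, one has
$\beta_V(\omega)=\omega^2/2+\Phi(V)(e^{2\pi i\omega})$.
\item[(K3)] $\Phi$ is bounded on $\U$ in each seminorm of $\Hol^\infty(\K)$.
\item[(K4)] With the strips kept fixed, $\varepsilon_{\gamma,\tau}$ is continuous in $(\gamma,\tau)$.
\end{itemize}
\end{kam}

Put $\U^\R=\U\cap\Hol^\R_\rho$. This is the domain of~\cite{Hel}, and we never shrink it.
As there, $J^k_{\omega_0}\beta_V$ denotes the Whitney $k$-jet at $\omega_0\in\D$ of
$\omega^2/2+\Phi(V)(e^{2\pi i\omega})$.

\subsection{Jet-rigidity}

\begin{theo}\label{thm:qa}
Let $\omega_0\in\D$ and $V,W\in\U^\R$. If $J^\infty_{\omega_0}\beta_V=J^\infty_{\omega_0}\beta_W$,
then $\Phi(V)=\Phi(W)$ on $\K$. In particular $\beta_V=\beta_W$ on $\D$.
\end{theo}

Thus the isospectral set
\[
\Iso(V):=\{W\in\U^\R:J^\infty_{\omega_0}\beta_W=J^\infty_{\omega_0}\beta_V\}
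\]
does not depend on $\omega_0\in\D$. The next theorem concerns typical base potentials.

\begin{theo}[Main]\label{thm:main}
Let $\omega_0$ be any element of $\D$.
\begin{itemize}
\item[(a)] Let $\V\subset\Hol_\rho^\R$ be any subspace of finite dimension $d\ge1$. There is a proper
real analytic subset $\mathcal Z_\V\subset\U^\R$, hence relatively closed and shy, such that for
$V\in\U^\R\setminus\mathcal Z_\V$ the locally defined map
\[
h\in\V\longmapsto J^{d-1}_{\omega_0}\beta_{V+h}\in\R^d
\]
is a real analytic local diffeomorphism at $0$. If $\V$ consists of even potentials, then the even
elements of $\mathcal Z_\V$ form a shy subset of the space of even potentials.
\item[(b)] Let $\rho'>5\rho+1$. There is a residual and prevalent subset $\mathcal R\subset\U^\R$ such that
\[
\Iso(V)\cap(V+\Hol_{\rho'}^\R)=\{V\}\qquad\text{for every }V\in\mathcal R.
\]
\end{itemize}
\end{theo}

Part (b) is global, and its space of perturbations is dense in $\Hol^\R_\rho$. The bound $5\rho+1$ is
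probably not optimal, but translations show that one cannot take $\rho'=\rho$.

We now turn to arbitrary base potentials. For a sequence $\xi=(\xi_k)_{k\ge1}$ of complex numbers of
modulus one, let $\mathscr V_\xi=\{V\in\Hol^\R_\rho:\xi_k\widehat V_k\in\R\text{ for all }k\ge1\}$.
The even potentials correspond to $\xi\equiv1$. Every Fourier-separated space that is stable under
truncation lies in some $\mathscr V_\xi$~\cite[Remark~1.4]{Hel}.

\begin{theo}\label{thm:all}
Let $V$ be any element of $\U^\R$.
\begin{itemize}
\item[(a)] For every $\xi$ and $N$, the truncation $\mathcal T_N$ takes at most $2^N$ values on
$\Iso(V)\cap\mathscr V_\xi$. Hence this set is totally disconnected. Moreover, $\Iso(V)$ contains at
most one potential whose Fourier coefficients are all nonnegative.
\item[(b)] Up to translation, $\Iso(V)$ contains at most $\kappa(n)$ trigonometric polynomials of degree
at most $n$, where $\kappa(n)<\infty$ depends only on $n$.
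\end{itemize}
\end{theo}

\begin{coro}\label{cor}
Let $\omega_0\in\D$, and let $t\in[0,1]\mapsto V_t\in\U^\R$ be a continuous path along which
$J^\infty_{\omega_0}\beta_{V_t}$ is constant. Assume that each $V_t$ has an axis of symmetry or is a
trigonometric polynomial. Then each $V_t$ is a translate of $V_0$. If all $V_t$ are even, the path is constant.
\end{coro}

This answers the flexibility question~\cite[Question~1.8]{Hel} negatively in these two classes.
Compare~\cite[Example~1.6]{Hel}, where $\omega_0$ is algebraic, $V_0$ is generic, and the deformation
is even, analytic, and has Taylor coefficients of finite Fourier support.

\subsection{Open problems and perspectives}

We do not settle the full inverse problem.

\begin{question}
For $V\in\U^\R$, does $\Iso(V)$ consist only of the potentials $V(\pm\theta+a)$, $a\in\T$?
\end{question}

Even within even potentials, Theorem~\ref{thm:all} leaves room for a totally disconnected isospectral
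set. For general deformations of general potentials, the flexibility question remains open. We
also do not know whether the jet determines $\beta_V$ at rational numbers. Finally, we extend the
relative shyness statement of~\cite[Theorem~3]{Hel} to nonalgebraic $\omega_0$ only for even
potentials. For the other spaces $\mathscr V_\xi$ our result is Theorem~\ref{thm:all}(a).

\subsection{Organization of the paper}

In Section~\ref{sec:setting} we approximate $\Phi(V)$ exponentially well by rational functions whose
poles have controlled orders. Section~\ref{sec:qa} proves that such limits are quasianalytic at
Diophantine points, which gives Theorem~\ref{thm:qa}. The jet at $\omega_0$ then determines the Taylor
coefficients of $\Phi(V)$ at $q=0$. In Section~\ref{sec:rigidity} we show that these are triangular
polynomials in the Fourier coefficients of $V$, and we deduce Theorems~\ref{thm:all}
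and~\ref{thm:main}(b). Theorem~\ref{thm:main}(a) is proved last and does not use Theorem~\ref{thm:qa}.
The letter $C$ denotes constants that may change from line to line.

\section{Setting and Lindstedt series}\label{sec:setting}

\subsection{Normalization}

We put
\[
z=e^{2\pi i\theta},\qquad a_k=4\pi^2\widehat V_k,\qquad
w=2\pi i\,U(V)=\sum_{k\ne0}w_kz^k,\qquad \varphi=4\pi^2\Phi(V),
\]
and write $[z^k]$ for the coefficient of $z^k$. For $k\neq0$, let
\[
\lambda_k=\frac{q^{|k|}}{(1-q^{|k|})^2}=\Lambda(k\omega),\qquad\text{where }\Lambda(x)=-\frac1{4\sin^2\pi x}.
\]
For a trigonometric polynomial $V\in\U$, (K1) and (K2) give
\begin{align}
w_k&=-\lambda_k\,[z^k]\sum_l l\,a_lz^le^{lw},\label{eq:rec}\\
\partial\varphi/\partial a_l&=\langle z^le^{lw}\rangle.\label{eq:grad}
\end{align}
Equation~\eqref{eq:rec} determines the Taylor series of $w$ at $a=0$, order by order. Induction on
the order gives the following.

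\begin{fact}\label{fact}
The coefficient of $a_{k_1}\cdots a_{k_j}$ in $\langle z^le^{lw}\rangle$ vanishes unless
$l+k_1+\dots+k_j=0$. It is a polynomial in $l$, the $k_i$, and the $\lambda_k$, where $k$ runs over the
nonzero sums of some of the $k_i$. The degree and coefficients of this polynomial are bounded in terms of $j$.
\end{fact}

Trigonometric polynomials are dense. Hence $\Phi$ is invariant under translations of $V$, and the
maps $\Phi$ given by two choices of $(\gamma,\tau)$ agree where both are defined.

\subsection{Poles at the resonances}

The next lemma is a formal version of the Siegel--Bryuno count of small divisors. For the
Chirikov potential, sharp estimates of this kind are due to Berretti and Gentile~\cite{BG}. We use the
iteration of Levi and Moser~\cite{LM}, in the form given in~\cite{CMS,Hel}.

\begin{lemma}\label{lem:poles}
Let $H\ge1$, and let $V^s=\sum_{j\ge1}s^jv_j$ be a finite sum with $v_j\in\P_{Hj}$. Then the coefficient
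$g_j$ of $s^j$ in $\Phi(V^s)$ is a rational function of $q$ whose poles are roots of unity.
At a primitive $n$-th root of unity, its pole has order at most $4Hj/n$.
\end{lemma}

\begin{proof}
The Taylor series $\sum_{j\ge1}s^ju_j$ of $U(V^s)$ is the unique formal solution of (K1) with zero
mean and no constant term in $s$. By~\eqref{eq:rec}, $u_j$ has degree at most $Hj$, and its coefficients
are polynomials in $\lambda_1,\dots,\lambda_{Hj}$. With (K2), this proves the first assertion.

Fix a primitive $n$-th root of unity $q_*$. Put $\varpi=q-q_*$ and $\nu=\lceil n/H\rceil$.
Let $\mathfrak R$ be the ring of formal series $\sum_{j\ge0}s^jf_j$, where $f_j$ is a trigonometric
polynomial whose coefficients are rational in $q$ and have poles of order at most $4j/\nu$ at $q_*$.
This ring is $s$-adically complete. It is stable under $\partial_\theta$, under the mean, and under the
shifts $f\mapsto f^\pm$ that multiply $e_k$ by $q^{\pm k}$. Its elements of the form $1+O(s)$ are invertible.
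Set $\nabla f=f^+-f$ and $\nabla_-f=f-f^-$. Since $q^k-1$ has simple zeros, the inverses of $\nabla$ and
$\nabla_-$ on zero-mean series lose at most one power of $\varpi$.

\smallskip\noindent\emph{(i) The iteration step.}
Let $u\in s\mathfrak R$ have zero mean. Assume that its error $E=(V^s)'(\id+u)-\Delta u$ lies in
$\varpi^4\mathfrak R$ and is $O(s^k)$ for some $k\ge1$. Put $A=1+\partial_\theta u$. Then
$\langle AE\rangle=0$, because $A\,(V^s)'(\id+u)$ is a derivative and the symbol of $\Delta$ is even. Define
\[
S_0=\nabla^{-1}\frac{\nabla_-^{-1}(AE)-\chi}{AA^+},\qquad
\chi=\frac{\langle\nabla_-^{-1}(AE)/(AA^+)\rangle}{\langle1/(AA^+)\rangle},\qquad
S=S_0-\langle AS_0\rangle.
\]
Then $S\in\varpi^2\mathfrak R$, $S=O(s^k)$ and $\langle AS\rangle=0$. Moreover,
\[
AE=\nabla_-(AA^+\nabla S)=A\Delta(AS)-AS\,\Delta A .
\]
Since $\partial_\theta E=A\,(V^s)''(\id+u)-\Delta A$, the error of $u+AS$ equals
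\[
S\,\partial_\theta E+\sum_{i\ge2}\frac{(AS)^i}{i!}(V^s)^{(i+1)}(\id+u).
\]
It lies in $\varpi^4\mathfrak R$ and is $O(s^{2k})$.

\smallskip\noindent\emph{(ii) Conclusion.}
Start from $u=\sum_{j<\nu}s^ju_j$. Its coefficients are regular at $q_*$, because $Hj<n$ for $j<\nu$.
Its error is therefore regular at $q_*$ and is $O(s^\nu)$, so it lies in $\varpi^4\mathfrak R$.
By (i), the iteration converges $s$-adically to a solution in $\mathfrak R$, which must be $\sum s^ju_j$.
Hence $\sum_j jg_js^j=\langle(s\partial_sV^s)(\id+\sum s^ju_j)\rangle$ lies in $\mathfrak R$.
Finally, $4j/\nu\le4Hj/n$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $V\in\U$. There are $K,C,c>0$ and rational functions $f_N$, $N\ge1$, that converge to $\Phi(V)$ in
$\Hol^\infty(\K)$ and satisfy $\sup_\K|\Phi(V)-f_N|\le Ce^{-cN}$. The poles of $f_N$ are roots of unity,
and have order at most $KN/n$ at the primitive $n$-th roots.
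\end{proposition}

\begin{proof}
The ball $\U$ is open and $\rho^\sharp<\rho$. We may thus choose $c$ small and $H$ large so that
\[
V^{s,L}:=s\,\mathcal T_HV+\sum_{H<|k|\le L}s^{|k|}\widehat V_ke_k\ \in\ \U
\qquad\text{for all }|s|\le e^c\text{ and }L>H .
\]
By (K3) and Cauchy's inequality, the coefficient of $s^j$ in $\Phi(V^{s,L})$ is $O(e^{-cj})$ in each
seminorm, uniformly in $L$. For $L\ge j$ this coefficient $g_j$ does not depend on $L$. Put
$f_N=\sum_{j\le N}g_j$. Taking $s=1$, we get $\Phi(\mathcal T_LV)-f_N=O(e^{-cN})$ in each seminorm,
uniformly for $L>\max(N,H)$. Now let $L\to\infty$, and apply Lemma~\ref{lem:poles} with $K=4H$.
\end{proof}

\section{A quasianalyticity theorem}\label{sec:qa}

Fix $\omega_0\in\D_{\gamma,\tau}$, together with $0<\gamma'<\gamma$ and $\tau'>\tau$. Write
$\D'=\D_{\gamma',\tau'}$, $\A'=\A_{\gamma',\tau'}$ and $\sigma=1/(2+\tau)$. Fractions $p/n$ are in lowest terms.

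\begin{theorem}\label{thm:abstract}
Let $f:\A'\to\C$ be bounded. Assume that there are $K,C,c>0$ and meromorphic functions $f_N$ on $\C$,
$N\ge1$, such that:
\begin{itemize}
\item[(H1)] the poles of $f_N$ are rational, and the order of the pole at $p/n$ is at most $KN/n$;
\item[(H2)] $|f-f_N|\le Ce^{-cN}$ on $\A'$;
\item[(H3)] for every $k\ge0$, $f_N^{(k)}(\omega_0)\to0$ as $N\to\infty$.
\end{itemize}
Then $f\equiv0$.
\end{theorem}

The proof propagates smallness outwards from $\omega_0$, across the holes of $\A'$. Krikorian~\cite{Kri}
used a propagation of this type to obtain measure estimates from the convergence of a Birkhoff normal
form. Here we carry it far enough to make a logarithmic integral diverge.

\subsection{Geometry near a Diophantine number}

\begin{lemma}\label{lem:geom}
There are $\epsilon,C>0$ such that the following hold for all small $r>0$.
\begin{itemize}
\item[(a)] For $M\ge1$, the sum of $1/n$ over the fractions with $|p/n-\omega_0|\le r$ and $n\le M$
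is at most $C(r^\sigma+rM)$.
\item[(b)] The set $[\omega_0-r,\omega_0+r]\setminus\D'$ has measure at most $Cr^{1+\epsilon}$.
\item[(c)] There is a closed rectangle $R_r$ with $\partial R_r\subset\A'$ that contains the disc
$|\omega-\omega_0|\le r$ and lies in the disc $|\omega-\omega_0|\le3r$.
\item[(d)] $|\omega-p/n|\ge\frac12\gamma'n^{-2-\tau'}$ for all $\omega\in\A'$ and all $p/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n_0\le n_1\le\cdots$ be the denominators of the fractions in $[\omega_0-r,\omega_0+r]$.
The first $i+1$ of these fractions are $n_i^{-2}$-separated. With $\omega_0\in\D_{\gamma,\tau}$, this gives
\begin{equation}\label{eq:den}
n_0\ge(\gamma/r)^\sigma,\qquad n_i\ge\sqrt{i/(2r)} .
\end{equation}
Hence the sum in (a) is at most $(r/\gamma)^\sigma+\sum_{1\le i\le2rM^2}\sqrt{2r/i}\le(r/\gamma)^\sigma+4rM$.

The complement of $\D'$ is the union of the intervals $|\omega-p/n|<\gamma'n^{-2-\tau'}$. The radius of such
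an interval is at most $(\gamma'/\gamma)|p/n-\omega_0|$. If it meets $[\omega_0-r,\omega_0+r]$, then
$|p/n-\omega_0|\le r/(1-\gamma'/\gamma)$. Applying~\eqref{eq:den} at this radius bounds the measure in (b) by
$C(r^{(2+\tau')/(2+\tau)}+r^{1+\tau'/2})$.

By (b), both intervals $\omega_0\pm[r,2r]$ meet $\D'$. For (c), take vertical sides through two such points
and horizontal sides on $\im\omega=\pm2r$. For (d), if $|\re\omega-p/n|<\frac12\gamma'n^{-2-\tau'}$, then
$|\im\omega|\ge d(\re\omega,\D')\ge\frac12\gamma'n^{-2-\tau'}$.
\end{proof}

\subsection{Propagation of smallness}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
By (H2), $f$ is continuous on $\A'$ and holomorphic in its interior, and the $f_N$ are uniformly bounded
on $\A'$. Define $M(r)\in(-\infty,+\infty]$ by
\[
e^{-M(r)}=\sup_{B_r}|f|,\qquad B_r=\{\omega\in\A':|\omega-\omega_0|\le r\}.
\]

\noindent\emph{(i) A first bound.} We show that, for some $c_1>0$ and all small $r$,
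\begin{equation}\label{eq:gevrey}
M(r)\ge c_1r^{-\sigma}.
\end{equation}
Let $N$ be large and put $s_N=\frac\gamma4(K(N+1))^{-2-\tau}$. By (H1), $f_N$ and $f_{N+1}$ have no pole in
$|\omega-\omega_0|<4s_N$. Let $t_{N,k}$ be the Taylor coefficients of $f_N$ at $\omega_0$. The maximum
principle on $R_{s_N}$ and Cauchy's inequality give
\[
|t_{N,k}|\le Cs_N^{-k},\qquad|t_{N+1,k}-t_{N,k}|\le Ce^{-cN}s_N^{-k}.
\]
For $k\le c\sigma N/2$ and $j\ge N$, we have $(s_N/s_j)^k\le e^{c(j-N)/2}$. For these $k$, (H3) therefore yields
\[
|t_{N,k}|\le C\sum_{j\ge N}e^{-cj}s_j^{-k}\le Ce^{-cN}s_N^{-k}.
\]
Summing the Taylor series, we get $|f_N|\le C(e^{-cN}+2^{-c\sigma N/2})$ on $|\omega-\omega_0|\le s_N/2$.
With (H2), this proves~\eqref{eq:gevrey}.

\smallskip\noindent\emph{(ii) From one scale to the next.}
Fix $L\ge2$ so large that $\alpha:=\log2/\log(6L)$ satisfies $4/\alpha<L^\sigma$. We show that there is
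$\delta>0$ such that, for all small $r$,
\begin{equation}\label{eq:step}
M(r)\ge\frac\alpha2\min\bigl(M(r/L),\,c\mu(r)\bigr),\qquad\text{where }\mu(r)=\frac\delta{r\log(1/r)} .
\end{equation}
For real $N\ge1$ put $f_N=f_{\lfloor N\rfloor}$, which only changes $C$ in (H2). Take $\delta\le1$ and
$N=\min(M(r/L)/c,\mu(r))$. Then $N\le1/r$, and $N\to\infty$ as $r\to0$ by~\eqref{eq:gevrey}.

Let $Q$ be the monic polynomial whose zeros are the poles of $f_N$ in $|\omega-\omega_0|\le6r$, with
multiplicity. By (H1) and Lemma~\ref{lem:geom}(a),
\[
\deg Q\le CN(r^\sigma+rN).
\]
The function $g=Qf_N$ is holomorphic on $R_{2r}$, where $|Q|\le1$. By the maximum principle, $|g|\le C$
on $R_{2r}$. Likewise $|g|\le Ce^{-cN}$ on $R_{r/(3L)}$, since the boundary of this rectangle lies in
$B_{r/L}$ and $cN\le M(r/L)$. Hadamard's three circles theorem, with radii $r/(3L)$, $r$ and $2r$, gives
$|g|\le Ce^{-c\alpha N}$ on $|\omega-\omega_0|\le r$.

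The zeros of $Q$ have denominators at most $K/r$. So Lemma~\ref{lem:geom}(d) gives
$|Q|\ge r^{(3+\tau')\deg Q}$ on $\A'$. Since $rN\log(1/r)\le\delta$, we obtain
\[
\sup_{B_r}|f|\le C\exp\Bigl(-c\alpha N+CN\bigl(r^\sigma\log(1/r)+\delta\bigr)\Bigr),
\]
with $C$ independent of $\delta$. If $\delta$ and then $r$ are small enough, the right-hand side is at most
$e^{-c\alpha N/2}$. This is~\eqref{eq:step}.

\smallskip\noindent\emph{(iii) The improved bound.} We claim that, for all small $r$,
\begin{equation}\label{eq:final}
M(r)\ge\frac{c\alpha}2\mu(r).
\end{equation}
Suppose that this fails at some $r\le1/L$ in the range of validity of~\eqref{eq:gevrey} and~\eqref{eq:step}.
Since $\mu(r/L)\ge\frac L2\mu(r)\ge\frac2\alpha\mu(r)$, inequality~\eqref{eq:step} gives
\[
M(r/L)\le\frac2\alpha M(r)<c\mu(r)\le\frac{c\alpha}2\mu(r/L).
\]
So the claim fails at $r/L$ too. By induction, $M(r/L^j)\le(2/\alpha)^jM(r)$ for all $j$. This
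contradicts~\eqref{eq:gevrey}, because $2/\alpha<L^\sigma$.

\smallskip\noindent\emph{(iv) The logarithmic integral.}
Fix $0<\eta<\min(\epsilon,1)$. For $\im v\ge0$, put $\psi(v)=\omega_0+v-i(-iv)^{1+\eta}$. If $v=te^{i\phi}$
with $0\le\phi\le\pi$ and $t>0$ small, then $|\psi(v)-\omega_0|\le2t$ and
\[
\im\psi(v)=t\sin\phi-t^{1+\eta}\cos\bigl((1+\eta)(\phi-\pi/2)\bigr)\ge c_2t^{1+\eta}
\]
for some $c_2>0$. Indeed, the cosine is negative at $\phi=0,\pi$, and the first term dominates away from these values.
On the other hand, $d(\re\psi(v),\D')\le Ct^{1+\epsilon}$ by Lemma~\ref{lem:geom}(b). Hence $\psi$ maps a small
closed half-disc, with $0$ removed, into the connected open set
$\Omega=\{\im\omega>d(\re\omega,\D')\}$.

The function $f\circ\psi$ is holomorphic in this half-disc and continuous on its closure. If it were not
identically zero, $\log|f\circ\psi|$ would be integrable on the diameter near $0$; see~\cite{Koo}.
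But $\log|f(\psi(t))|\le-M(2t)$, and $\int_0M(2t)\,dt=+\infty$ by~\eqref{eq:final}. So $f\circ\psi\equiv0$,
and $f$ vanishes on the closure of $\Omega$. The same argument applies in the lower half-plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qa}]
By (K4), we can choose $\gamma'<\gamma$ and $\tau'>\tau$ so that $V$ and $W$ lie in the KAM domain
for $(\gamma',\tau')$. Then $f(\omega)=(\Phi(V)-\Phi(W))(e^{2\pi i\omega})$ is defined and bounded on $\A'$,
and its jet at $\omega_0$ vanishes. Apply Proposition~\ref{prop:approx}, with $(\gamma',\tau')$, to $V$
and to $W$. The differences of the approximants satisfy (H1)--(H3), so $f\equiv0$.
\end{proof}

\section{Perturbative theory and rigidity}\label{sec:rigidity}

Write $\varphi=\sum_{N\ge0}c_N(V)q^N$ near $q=0$. By Theorem~\ref{thm:qa}, every $c_N$ is constant on $\Iso(V)$.

\subsection{A triangular system}

Define polynomials $b_N$ by
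\[
b_N(a_1,\dots,a_N)=\frac1{N^2}[z^N]\exp\Bigl(N\sum_{k\ge1}ka_kz^k\Bigr).
\]
Then $b_N-a_N$ is a polynomial in $a_1,\dots,a_{N-1}$ with nonnegative coefficients.

\begin{lemma}\label{lem:tri}
One has $c_0=0$. For $N\ge1$, there is a polynomial $r_N$ in $(a_k)_{|k|<N}$ such that
\[
c_N=N^2\,b_N(a_1,\dots,a_N)\,b_N(a_{-1},\dots,a_{-N})+r_N .
\]
In particular, $c_N=N^2|b_N(a_1,\dots,a_N)|^2+r_N$ for real potentials.
\end{lemma}

\begin{proof}
By continuity we may assume that $V$ is a trigonometric polynomial. Equation~\eqref{eq:rec} gives
$w_k=O(q^{|k|})$. So $w$ vanishes at $q=0$, and $[q^j]w$ is a Laurent polynomial in $z$ of degree at most $j$.
By induction on $j$, its coefficients are polynomials in $a$. The extreme ones are
$[q^j]w_{\pm j}=\mp ja_{\pm j}$.

It follows that $[q^N]e^{lw}$ has degree at most $N$ in $z$, and that its extreme coefficients involve only
those of the $[q^j]w$. By~\eqref{eq:grad}, $\partial c_N/\partial a_l$ is a polynomial in $a$ that vanishes
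for $|l|>N$. For $N\ge1$ we also get
\[
\frac{\partial c_N}{\partial a_{-N}}=[q^N][z^N]e^{-Nw}=N^2b_N(a_1,\dots,a_N),\qquad
\frac{\partial c_N}{\partial a_N}=N^2b_N(a_{-1},\dots,a_{-N}).
\]
Integrating these identities, with $c_N(0)=0$, ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
By Lemma~\ref{lem:tri}, the values of $c_N$ and of $a_1,\dots,a_{N-1}$ confine $a_N$ to a circle, possibly
reduced to a point. In $\mathscr V_\xi$, the coefficient $a_N$ also lies on a fixed line. So there are at most
two choices at each step. On a connected subset of $\Iso(V)\cap\mathscr V_\xi$, every $\mathcal T_N$ is then
constant, and the subset is a point. If all $a_k$ are nonnegative, then $b_N\ge0$ and there is at most
one choice at each step.
\end{proof}

\subsection{Trigonometric polynomials}

Fix $n$, regard the $c_N$ as polynomials on $\P_n$, and give $a_k$ the weight $|k|$. The following lemma
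is an analogue of the theorem of Duistermaat and van der Kallen~\cite{DvdK} on constant terms of powers.
Step (ii) of its proof is a standard argument from the dispersionless Toda hierarchy; see~\cite{TT}.

\begin{lemma}\label{lem:top}
Every monomial of $c_N$ has weight at most $2N$. Let $c_N^\tp$ be the part of weight $2N$. If $a\in\P_n$
has a nonzero coefficient of positive index and a nonzero coefficient of negative index, then $c_N^\tp(a)\ne0$
for some $N$.
\end{lemma}

\begin{proof}
\emph{(i) The limit of large amplitude.}
View~\eqref{eq:rec} and~\eqref{eq:grad} as identities of formal series in $q$. Replace $a_l$, $q$ and $w_k$ by
$R^{|l|}a_l$, $R^{-2}q$ and $R^{-|k|}w_k$. In the equation for $w_k$, the factor $\lambda_k$ becomes
$q^{|k|}(1-R^{-2|k|}q^{|k|})^{-2}$, and a monomial $a_lw_{k_1}\cdots w_{k_j}$ acquires the factor
$R^{|l|-|k|-\sum|k_i|}$. Here $l=k-\sum k_i$, so the exponent is at most zero. It vanishes exactly when $k$
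and all the $-k_i$ have the sign of $l$. The same count, with $k=0$, applies to~\eqref{eq:grad}.

Hence the rescaled series converge coefficientwise as $R\to\infty$. This proves the bound on the weights,
and the limit of $\varphi$ is $\varphi^\tp=\sum c_N^\tp q^N$. The limit of $w$ is $x+y$, where
$x=\sum_{k=1}^nx_kz^k$ and $y=\sum_{k=1}^ny_kz^{-k}$ satisfy
\begin{equation}\label{eq:top}
x_k=-q^k[z^k]\sum_{l>0}l\,a_lz^le^{ly},\qquad y_k=q^k[z^{-k}]\sum_{l>0}l\,a_{-l}z^{-l}e^{-lx}.
\end{equation}
This is a finite polynomial system whose Jacobian in $(x,y)$ is the identity at $q=0$. So $x_k$ and $y_k$ are
algebraic functions of $q$. The system says that $(x,y)$ is a critical point of
\[
\sum_kq^{-k}x_ky_k+\sum_{l>0}\bigl(a_l\langle z^le^{ly}\rangle+a_{-l}\langle z^{-l}e^{-lx}\rangle\bigr).
\]
By the limit of~\eqref{eq:grad}, the critical value has the same derivatives in $a$ as $\varphi^\tp$.
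Both vanish at $a=0$, so they are equal. Consequently
\begin{equation}\label{eq:dq}
q\partial_q\varphi^\tp=-\sum_kk\,q^{-k}x_ky_k .
\end{equation}

\noindent\emph{(ii) A Poisson bracket.}
Write $z=e^\vartheta$, $q=e^t$ and $\{f,g\}=f_\vartheta g_t-f_tg_\vartheta$. Put
$\tilde x=\sum_kq^{-k}x_kz^k$ and
\[
X=\vartheta+y,\qquad Y=\vartheta-t+\tilde x,\qquad
G_+=\sum_{l>0}l\,a_le^{lX},\qquad G_-=\sum_{l>0}l\,a_{-l}e^{-lY}.
\]
Here $G_+$ is a formal Laurent series in $z^{-1}$, and $G_-$ is one in $z$. By~\eqref{eq:top}, neither $X$
nor $Y+G_+$ contains a positive power of $z$, and neither $X-G_-$ nor $Y$ contains a negative one.
Since $G_+$ is a function of $X$ and $G_-$ is a function of $Y$,
\[
\{X,Y\}=\{X,Y+G_+\}=\{X-G_-,Y\}.
\]
Thus $\{X,Y\}$ is independent of $z$ and equals its mean. Expanding the bracket and using~\eqref{eq:dq}, we find
\begin{equation}\label{eq:bracket}
\tilde x_t-y_\vartheta-y_t+\{y,\tilde x\}=\partial_t^2\varphi^\tp .
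\end{equation}

\noindent\emph{(iii) Degrees at $q=\infty$.}
Assume that $\varphi^\tp=0$. Let $n_+$ and $n_-$ be the largest positive integers with $a_{n_+}\ne0$ and
$a_{-n_-}\ne0$. By~\eqref{eq:top}, $\tilde x$ contains the term $-n_+a_{n_+}z^{n_+}$, and $y$ contains the term
$n_-a_{-n_-}q^{n_-}z^{-n_-}$.

Embed the field generated by $q$ and the $x_k,y_k$ into the Puiseux series at $q=\infty$. The
identity~\eqref{eq:bracket} is preserved. Set $\deg q=1$ and $\deg z=\eta$, with $\eta\in(0,1)$ irrational, so that
distinct monomials have distinct degrees. The two terms above show that $\deg\tilde x>0$ and $\deg y>0$.
Let $q^\alpha z^{-k}$ and $q^{\alpha'}z^l$, with $k,l>0$, be the leading monomials of $y$ and $\tilde x$. Then
\[
\{q^\alpha z^{-k},q^{\alpha'}z^l\}=-(k\deg\tilde x+l\deg y)\,q^{\alpha+\alpha'}z^{l-k}\ne0 .
\]
So $\{y,\tilde x\}$ has degree $\deg y+\deg\tilde x$. This exceeds the degree of every other term
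in~\eqref{eq:bracket}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
We follow Hilbert's argument on the null cone. Let $\mathcal I$ be the algebra of translation invariant
polynomials on $\P_n$. It is finitely generated, and spanned by the monomials $a_{k_1}\cdots a_{k_j}$ with
$\sum k_i=0$. It contains the $c_N$ and the $c_N^\tp$.

By Lemma~\ref{lem:top}, each nonconstant monomial of $\mathcal I$ vanishes on the common zeros of the $c_N^\tp$.
By the Nullstellensatz and averaging over translations, some power of it lies in the ideal of $\mathcal I$
generated by the $c_N^\tp$. The quotient of $\mathcal I$ by this graded ideal thus has finite dimension $\kappa(n)$.

Choose $\kappa(n)$ homogeneous elements that span this quotient. Modulo $c_N-c_N(V)$, the polynomial $c_N^\tp$
is congruent to one of weight less than $2N$. By induction on the weight, the same elements therefore span
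$\mathcal I/(c_N-c_N(V))_{N\ge1}$. This algebra has at most $\kappa(n)$ characters, and each point of
$\Iso(V)\cap\P_n$ defines one. Two real trigonometric polynomials with the same character are translates,
since the invariants of a compact group separate its orbits in a real representation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A potential with an axis of symmetry is a translate of an even one. By Theorem~\ref{thm:all}, each invariant
monomial takes countably many values along the path. Being continuous, it is constant. Hence $\mathcal T_nV_t$
is a translate of $\mathcal T_nV_0$ for every $n$. By compactness of $\T$, $V_t$ is a translate of $V_0$.
The last assertion is Theorem~\ref{thm:all}(a).
\end{proof}

\subsection{Prevalent rigidity in infinite dimension}

We compare the entropy of a compact set of perturbations with the probability that one of them is
isospectral. This kind of count is familiar from prevalence theory; see~\cite{HK}.

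\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $\rho''\in(5\rho+1,\rho')$. For $k\ge1$ and $j\ge2$, let $\mathcal C_{k,j}$ be the set of real zero-mean $h$
whose coefficients $d_n=4\pi^2\widehat h_n$ satisfy
\[
d_1=\dots=d_{k-1}=0,\qquad|d_k|\ge1/j,\qquad|d_n|\le je^{-2\pi\rho''n}\quad(n\ge1).
\]
It is compact in $\Hol^\R_\rho$. Let $\U_j=\{V\in\U^\R:|V|_{\rho^\sharp}\le(1-1/j)\varepsilon_{\gamma,\tau}\}$.
Let $\mathcal B_{k,j}$ be the set of $V\in\U_j$ for which some $h\in\mathcal C_{k,j}$ satisfies $V+h\in\U_j$ and
$\Phi(V+h)=\Phi(V)$. These sets are closed. By Theorem~\ref{thm:qa}, their union contains every $V$ that
violates the conclusion.

Let $Z$ be a random real zero-mean potential whose coefficients $4\pi^2\widehat Z_N$, $N\ge1$, are independent
and uniform on the discs of radii $\varrho_N=e^{-2\pi\rho N}$ centred at $0$. Its law has compact support in
$\Hol_\rho^\R$. We show that, for all $V_0,k,j$, the potential $V=V_0+Z$ lies in $\mathcal B_{k,j}$ with probability
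zero. Each $\mathcal B_{k,j}$ is then shy and nowhere dense, and their union is shy and meagre, as required.

\smallskip\noindent\emph{(i) Entropy.}
Let $\ell$ be large. Prescribing every $d_ne^{2\pi\rho n}$ up to a small multiple of $e^{-\ell}$ determines $h$ up to
$e^{-\ell}$ in the seminorm $|\cdot|_{\rho^\sharp}$. So $\mathcal C_{k,j}$ contains an $e^{-\ell}$-net whose cardinality
has logarithm at most
\begin{equation}\label{eq:entropy}
2\sum_{n\ge1}\bigl(\ell-2\pi(\rho''-\rho)n\bigr)_++O(\ell)=\frac{\ell^2}{2\pi(\rho''-\rho)}+O(\ell).
\end{equation}
By (K3) and Cauchy's inequalities in $V$ and $q$, the function $c_N$ is $Ce^{\pi N}$-Lipschitz on $\U_{2j}$ for this
seminorm. Hence, if $V\in\mathcal B_{k,j}$, some $h$ in the net satisfies
\begin{equation}\label{eq:small}
|c_N(V+h)-c_N(V)|\le Ce^{\pi N-\ell}\qquad\text{for all }N.
\end{equation}

\noindent\emph{(ii) Probability.}
Fix $h$ in the net. Let $\chi_N$ be the indicator of the $N$-th inequality in~\eqref{eq:small}, which makes sense
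for all $V$ since $c_N$ is a polynomial. Put
\[
\delta_N=b_N(V+h)-b_N(V)=\frac1{N^2}[z^N]\,e^{N\sum na_nz^n}\bigl(e^{N\sum nd_nz^n}-1\bigr).
\]
For $N>k$, this equals $k(N-k)d_k\,a_{N-k}$ plus a polynomial in $a_1,\dots,a_{N-k-1}$. By Lemma~\ref{lem:tri},
$c_N(V+h)-c_N(V)$ equals $2N^2\re(\bar a_N\delta_N)$ plus a function of $a_1,\dots,a_{N-1}$. So, once
$a_1,\dots,a_{N-1}$ are fixed, $\chi_N=1$ confines $a_N$ to a strip of width $Ce^{\pi N-\ell}/|\delta_N|$.

Fix $\alpha\in(0,1)$. On any segment of length at most $2\varrho_N$ in the $a_N$-plane, the integral of
$|\delta_{N+k}|^{-\alpha}$ is at most $C\varrho_N^{1-\alpha}$. Integrating along the strip and then across it gives, for $N>k$,
\[
\mathbb E\bigl[\chi_N|\delta_{N+k}|^{-\alpha}\bigm|a_1,\dots,a_{N-1}\bigr]
\le C\varrho_N^{-\alpha}\min\Bigl(1,\frac{e^{\pi N-\ell}}{\varrho_N|\delta_N|}\Bigr)
\le C\bigl(e^{\pi(4\rho+1)N-\ell}\bigr)^\alpha|\delta_N|^{-\alpha}.
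\]
The same bound holds without the factor $|\delta_{N+k}|^{-\alpha}$ on the left.

Put $n=\lfloor\ell/(\pi(4\rho+1))\rfloor$, and integrate $\chi_{k+1}\cdots\chi_n$ successively in
$a_n,a_{n-1},\dots,a_{k+1}$. At the step $a_N$, the only factor produced earlier that can involve $a_N$ is
$|\delta_{N+k}|^{-\alpha}$, so the bound above applies. We are left with
$\mathbb E|\delta_{k+1}\cdots\delta_{2k}|^{-\alpha}$, which is bounded by integrating in $a_k,\dots,a_1$.
The logarithm of the probability of~\eqref{eq:small} is therefore at most
\[
\alpha\sum_{N=k+1}^n\bigl(\pi(4\rho+1)N-\ell\bigr)+O(\ell)=-\frac{\alpha\,\ell^2}{2\pi(4\rho+1)}+O(\ell),
\]
uniformly in $h$. Since $\rho''-\rho>4\rho+1$, this outweighs~\eqref{eq:entropy} when $\alpha$ is close to $1$.
Summing over the net and letting $\ell\to\infty$ ends the proof.
\end{proof}

\subsection{The Wronskian}

As in~\cite{Hel}, finite jets are handled through a Wronskian. There it is evaluated with the second derivative
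of $\Phi$ at $V=0$. We use the third derivative at pairs of high Fourier modes instead, which avoids
both the symmetry condition and transcendence theory.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $h^{(1)},\dots,h^{(d)}$ be a basis of $\V$. The Jacobian of the jet map at $0$ is
\[
\Pi(V)=\det\bigl[\partial_\omega^{i-1}D\Phi(V)[h^{(j)}](\omega_0)\bigr]_{1\le i,j\le d}.
\]
This function is holomorphic on $\U$ and real on $\U^\R$. It suffices to show that it is not identically zero
on $\U$. Its restriction to $\U^\R$ is then nonzero too, and we take for $\mathcal Z_\V$ the zero set of this restriction.
The $h^{(j)}$ are independent over $\C$. So there are distinct nonzero integers $n_1,\dots,n_d$ with
$\det[\widehat h^{(j)}_{n_l}]\ne0$.

\smallskip\noindent\emph{(i) Pairs of modes.}
Let $n\ne0$ and $m>|n|$. Two steps of~\eqref{eq:rec} show that the coefficient of $a_ma_{-m-n}$ in
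$\langle z^ne^{nw}\rangle$ is
\begin{equation}\label{eq:T}
T_{m,n}=-nm(m+n)\bigl(m\lambda_n\lambda_{m+n}-(m+n)\lambda_n\lambda_m+n\lambda_m\lambda_{m+n}\bigr).
\end{equation}
Put $G_l(x)=\Lambda(x+n_l\omega_0)-\Lambda(x)$. This function has a pole at $0$, because $n_l\omega_0\notin\Z$.
Hence its derivatives are linearly independent, and the vectors
\[
v_l(x)=\bigl(3^{l(i-1)}G_l^{(i-1)}(x)\bigr)_{1\le i\le d},\qquad x\in\T\setminus\{0,-n_l\omega_0\},
\]
span $\R^d$. We can thus choose $x_1,\dots,x_d$ one after the other so that $v_1(x_1),\dots,v_d(x_d)$ are independent.

An orbit of an irrational rotation visits each open arc with bounded gaps. So, as $L\to\infty$, there are
integers $m_l=m_l(L)$ with $m_l/L\to3^l$ and $m_l\omega_0\to x_l$ modulo $1$. Write $T_l=T_{m_l,n_l}$. By~\eqref{eq:T},
\[
m_l^{-3}\bigl(L^{1-i}\partial_\omega^{i-1}T_l(\omega_0)\bigr)_{1\le i\le d}\longrightarrow
-n_l\Lambda(n_l\omega_0)\,v_l(x_l).
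\]
It follows that $\det[\partial_\omega^{i-1}T_l(\omega_0)]$ tends to infinity in modulus.

\smallskip\noindent\emph{(ii) A nonzero Taylor coefficient of $\Pi$.}
Consider the complex potentials whose only nonzero coefficients are $a_{m_l}=t_l$ and $a_{-m_l-n_l}=s_l$ for
$1\le l\le d$. We compute the coefficient of $\prod_lt_ls_l$ in $\Pi$. It is a sum over the ways of distributing these
$2d$ variables among the $d$ columns. Each column must receive at least one variable, since $D\Phi(0)=0$.

Recall that $D\Phi(V)[h]=\sum_n\widehat h_n\langle z^ne^{nw}\rangle$. Suppose that the modes given to column $j$
add up to $-n$. By Fact~\ref{fact} and the Diophantine condition, this column equals $\widehat h^{(j)}_n$ times a
vector of size $O(L^C)$. If the column receives exactly one of $t_l,s_l$ for some $l$, then $|n|\ge L$ for large $L$,
because $m_l/L\to3^l$. In that case $\widehat h^{(j)}_n=O(e^{-\pi\rho L})$.

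In the remaining distributions, each column receives exactly one pair $t_ls_l$. Summing over them, we see that
the coefficient of $\prod_lt_ls_l$ is
\[
\det\bigl[\widehat h^{(j)}_{n_l}\bigr]\cdot\det\bigl[\partial_\omega^{i-1}T_l(\omega_0)\bigr]+O(L^Ce^{-\pi\rho L}).
\]
By (i), it is nonzero for large $L$. Hence $\Pi\not\equiv0$.

\smallskip\noindent\emph{(iii) Even potentials.}
If $\V$ consists of even potentials, choose the $n_l$ positive, and take $a_{\pm m_l}=t_l$ and
$a_{\pm(m_l+n_l)}=s_l$. Each variable now comes with a sign, and the modes in a column add up to
$\sum_l\epsilon_lm_l+O(1)$ with integers $|\epsilon_l|\le2$. The sum $\sum\epsilon_l3^l$ is a nonzero multiple of $3$
unless all $\epsilon_l$ vanish. So again only the distributions into pairs matter, now with opposite signs within
each pair. Formula~\eqref{eq:T} is unchanged when the signs of $m$ and $n$ are reversed, and
$\widehat h^{(j)}_{-n}=\widehat h^{(j)}_n$. The main term in (ii) is therefore multiplied by $2^d$. Thus $\Pi$ does not
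vanish identically on the even elements of $\U^\R$, and its zero set there is shy in the space of even potentials.
\end{proof}

\end{document}
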